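\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{problem}[definition]{Problem}
\newenvironment{pf}[1][Proof]{\noindent{\it #1:} }{\hfill$\Box$\medskip}

\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\R{\mathbb R}

\begin{document}

\title{\bf The positive part of a quantum Kac--Moody algebra and its
finite dimensional irreducible modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ito and Terwilliger described the finite dimensional irreducible modules for
the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$ on which neither
generator is nilpotent. We consider the positive part $U_q^+$ attached to any
indecomposable symmetrizable Cartan matrix, with no condition on the
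generators. In every affine type, twisted or untwisted, we classify the finite
dimensional irreducible $U_q^+$-modules. Each one comes from a unique character
of $U_q^+$ and a unique irreducible module for the whole quantum affine algebra,
and we determine which pairs occur. In every indefinite type we show that the
classification problem contains that of the irreducible pairs of matrices. In
finite type the irreducible modules are known to have dimension 1, so the
result is a trichotomy. We assume that $q$ is not a root of 1 and that the
field is algebraically closed.
\end{abstract}

\section{Introduction}

In \cite{NN} Ito and Terwilliger studied the algebra ${\mathcal A}_q$ defined
by two generators and the cubic $q$-Serre relations. In characteristic 0 they
classified its finite dimensional irreducible modules that are {\it NonNil},
meaning that neither generator is nilpotent. In \cite{qtet} they showed that,
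after a normalization, these are exactly the irreducible modules of type 1 for
the $q$-tetrahedron algebra $\boxtimes_q$; see also \cite{Miki}. Thus the
$q$-Serre relations alone force an action of the $U_q(\mathfrak{sl}_2)$ loop
algebra. This hidden symmetry underlies the classification of tridiagonal pairs
\cite{aug,INT}. A related result of Benkart and Terwilliger \cite{BT} says that
a finite dimensional irreducible module for the Borel subalgebra of
$U_q(\widehat{\mathfrak{sl}}_2)$ extends, after rescaling, to the whole algebra.
Bowman \cite{Bow} proved this in every affine type. A module for the Borel
subalgebra comes with a weight grading, whereas a module for the positive part
does not.

\medskip\noindent
The algebra ${\mathcal A}_q$ is the case $A_1^{(1)}$ of the algebra $U_q^+$
defined by the $q$-Serre relations of a symmetrizable Cartan matrix $C$. In this
paper we ask for which $C$ the hidden symmetry exists, and what all the finite
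dimensional irreducible $U_q^+$-modules are. Our main result, for $C$ of any
affine type, is a bijection between:
\begin{enumerate}
\item[(i)] the isomorphism classes of finite dimensional irreducible
$U_q^+$-modules;
\item[(ii)] the pairs $(c,W)$, where $c$ is a character of $U_q^+$ and $W$ is an
isomorphism class of irreducible type 1 modules for the quantum affine algebra.
\end{enumerate}
In type $A_1^{(1)}$ the pairs satisfying one explicit equation must be omitted,
and in the other types nothing is omitted. The generators of $U_q^+$ act on $W$
as $e_i+c_iK_i$. As far as we know, this was established previously only for
the NonNil modules in type $A_1^{(1)}$. Our second result is that the affine
types are the exact limit of such a theory. For every $C$ of indefinite type,
the irreducible pairs of matrices embed in the set (i).

\medskip\noindent
To prove the first result we attach a flag to each generator and intersect the
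flags. For two diagonalizable generators this is the split decomposition of
\cite{ITT}, used in \cite{NN,qtet}. For a nilpotent generator we use the
monodromy filtration \cite[Section 1.6]{Del}. The null vector of $C$ tells us
which intersections to take. Along the way we reprove the extension theorem of
\cite{BT,Bow} and the irreducibility criterion of \cite{NN}, in arbitrary
characteristic.

\medskip\noindent
Sections 2 and 3 contain the definitions, and Section 4 states the main
results. Sections 5--7 develop the tools. The finite and affine types are treated
in Sections 8--10, and the indefinite types in Sections 11 and 12. Section 13
lists some open problems.

\medskip\noindent
From now on $\K$ is an algebraically closed field, and $q\in\K$ is nonzero and
not a root of 1. All modules are finite dimensional.

\section{The algebra $U_q^+$}

Let $C=(a_{ij})_{i,j\in I}$ denote an indecomposable symmetrizable generalized
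Cartan matrix. Fix positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$, and put
$q_i=q^{d_i}$. For $t$ a positive power of $q$ write
$[n]_t=(t^n-t^{-n})/(t-t^{-1})$. For elements $x,y$ of a $\K$-algebra and
$n\geq0$ define
\begin{equation}\label{eq:S}
S^t_n(x,y)=\sum_{r=0}^{n+1}(-1)^r{n+1\brack r}_t x^{n+1-r}yx^r
=\prod_{r=0}^n(L-t^{2r-n}R)\,y,
\end{equation}
where $L$ and $R$ denote left and right multiplication by $x$. The second
equality is the $q$-binomial theorem.

\begin{definition}\rm
Let $U_q^+$ denote the $\K$-algebra with generators $x_i$ $(i\in I)$ and the
{\it $q$-Serre relations}
\[
S_{ij}(x):=S^{q_i}_{-a_{ij}}(x_i,x_j)=0\qquad(i\neq j).
\]
\end{definition}

\noindent Observe that $U_q^+$ is unchanged when $q$ is replaced by $q^{-1}$.

\begin{definition}\rm
A vector $c\in\K^I$ is {\it admissible} whenever $c_ic_j=0$ for all $i,j$ such
that $a_{ij}$ is odd.
\end{definition}

\noindent By (\ref{eq:S}), $c$ is admissible if and only if $x_i\mapsto c_i$
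defines a character of $U_q^+$.

\medskip\noindent
For $j\in I$ let $\alpha_j\in\Z^I$ denote the vector with $i$th coordinate
$a_{ij}$. We recall some facts from \cite[Chapter 4]{Kac}. The matrix $C$ has
finite, affine or indefinite type. In the first two cases there are positive
integers $n_i$ such that the {\it level}
\[
\ell(\mu)=\sum_{i\in I}n_i\mu_i\qquad(\mu\in\Z^I)
\]
satisfies $\ell(\alpha_j)>0$ for all $j$ (finite type) or $\ell(\alpha_j)=0$ for
all $j$ (affine type). In affine type every proper subset of the $\alpha_j$ is
linearly independent. The only affine matrix with all entries even is
$A_1^{(1)}$, so in any other affine type an admissible vector has a zero
coordinate.

\section{The algebra $U_q$}

\begin{definition}\rm
Let $U_q$ denote the $\K$-algebra generated by $e_i,f_i$ and commuting
invertible elements $K_i$ $(i\in I)$, subject to
\begin{equation}\label{eq:U}
K_ie_jK_i^{-1}=q_i^{a_{ij}}e_j,\quad K_if_jK_i^{-1}=q_i^{-a_{ij}}f_j,\quad
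[e_i,f_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}
\end{equation}
and $S_{ij}(e)=S_{ij}(f)=0$ for $i\neq j$. A $U_q$-module $W$ has {\it type 1}
whenever $W=\bigoplus_{\mu\in\Z^I}W_\mu$, with $K_i$ acting on $W_\mu$ as
$q_i^{\mu_i}$. We call $\mu$ a {\it weight} of $W$ if $W_\mu\neq0$.
\end{definition}

\noindent
A type 1 module for $U_t(\mathfrak{sl}_2)$ is a direct sum of irreducible
modules with weights $m,m-2,\ldots,-m$ \cite[Chapter 2]{Jan}. So the following
hold on such a module, for $n\geq0$:
\begin{enumerate}
\item[(a)] $e^{n+1}$ is injective on each weight space of weight less than $-n$;
\item[(b)] a vector of weight $-n$ is killed by $e^{n+1}$ if and only if it is
killed by $f$.
\end{enumerate}

\begin{lemma}\label{lem:level}
Assume $C$ is affine. Then each weight of a type 1 $U_q$-module $W$ has level 0.
\end{lemma}
\begin{pf}
We may assume $W$ is irreducible, so that all weights have the same level. By
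the $U_{q_i}(\mathfrak{sl}_2)$ symmetry, $\sum_\mu\mu_i\dim W_\mu=0$ for each
$i$. Hence the common level is 0.
\end{pf}

\begin{lemma}\label{lem:twist}
Let $c$ be admissible. Let $e_i$ and $K_i$ $(i\in I)$ be linear transformations,
with each $K_i$ invertible, such that $K_ie_j=q_i^{a_{ij}}e_jK_i$ and
$K_iK_j=K_jK_i$. Put $x_i=e_i+c_iK_i$. Then $S_{ij}(x)=S_{ij}(e)$ for $i\neq j$.
\end{lemma}
\begin{pf}
Write $n=-a_{ij}$, $t=q_i$, and let $L,R$ refer to $x_i$. If $K_iy=t^syK_i$ then
$(L-t^sR)y=e_iy-t^sye_i$, and this element satisfies the same condition with
$s+2$ in place of $s$. Starting from $y=e_j$ and $s=-n$ we get
$S^t_n(x_i,e_j)=S_{ij}(e)$. It remains to show that $S_n^t(x_i,K_j)=0$ if
$c_j\neq0$. Note that $K_je_i=t^{-n}e_iK_j$. If $c_i=0$ then $(L-t^nR)K_j=0$. If
$c_i\neq0$ then $n$ is even, and
\[
(L-t^{2r}R)(e_i^rK_j)=(1-t^{2r-n})e_i^{r+1}K_j\qquad(0\leq r\leq n/2).
\]
The last of these expressions is zero. In each case the product in (\ref{eq:S})
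kills $K_j$.
\end{pf}

\begin{definition}\rm
For $c$ admissible and $W$ a type 1 $U_q$-module, let $W^c$ denote the
$U_q^+$-module $W$ on which $x_i$ acts as $e_i+c_iK_i$.
\end{definition}

\begin{definition}\label{def:sing}\rm
Assume $C$ is $A_1^{(1)}$, with $I=\{0,1\}$ and $t=q_0=q_1$. Let $W$ denote an
irreducible type 1 $U_q$-module. Its weights are $(-p,p)$ for
$p=d,d-2,\ldots,-d$, and we write $W_p$ for the corresponding weight space.
Define a polynomial with coefficients in ${\rm End}(W_d)$ by
\[
P_W(z)=\sum_{m=0}^d\frac{(-z)^m\,e_1^me_0^m}{([1]_t[2]_t\cdots[m]_t)^2}.
\]
We call $(c,W)$ {\it singular} whenever $c_0c_1\neq0$ and $P_W$ vanishes at
$z=c_0^{-1}c_1^{-1}(t-t^{-1})^{-2}$. For any other $C$, no pair is called
singular.
\end{definition}

\noindent Over $\mathbb C$ the space $W_d$ has dimension 1, and $P_W$ is the
Drinfel'd polynomial up to a rescaling of $z$ \cite{CP1,NN}. We will not need
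this.

\section{The finite dimensional irreducible $U_q^+$-modules}

We can now state our results.

\begin{theorem}\label{thm:1}
Assume $C$ is affine, and let $V$ denote an irreducible $U_q^+$-module. Then
there exist a unique admissible $c$ and a unique type 1 $U_q$-module structure
on $V$ such that $x_i$ acts as $e_i+c_iK_i$ for all $i\in I$. This $U_q$-module
is irreducible.
\end{theorem}

\begin{theorem}\label{thm:2}
Assume $C$ is affine. Let $c$ be admissible and let $W$ denote an irreducible
type 1 $U_q$-module. Then $W^c$ is irreducible if and only if $(c,W)$ is not
singular.
\end{theorem}

\begin{remark}\rm
By these theorems, $(c,W)\mapsto W^c$ is a bijection from the nonsingular pairs,
with $W$ taken up to isomorphism, to the isomorphism classes of irreducible
$U_q^+$-modules. Over $\mathbb C$ the modules $W$ correspond to the
$(|I|-1)$-tuples of polynomials with constant term 1 \cite{CP2,CP3}. So an
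irreducible $U_q^+$-module is specified by an admissible vector and a tuple of
Drinfel'd polynomials.
\end{remark}

\begin{theorem}\label{thm:3}
Assume $C$ is indefinite. Then there exist an integer $N$ and elements
$u_1,u_2\in U_q^+$ with the following property. For each nonzero irreducible
pair $Y_1,Y_2$ of $m\times m$ matrices, there is an irreducible $U_q^+$-module
of dimension at most $Nm$ such that, as a module for $u_1,u_2$, it has
$(Y_1,Y_2)$ as a composition factor and $u_1,u_2$ vanish on every other
composition factor. In particular, nonconjugate pairs give nonisomorphic
$U_q^+$-modules.
\end{theorem}

\noindent
The remaining case is known; it follows from \cite{Rin} and \cite{GL}. Our method
gives a short proof.

\begin{proposition}\label{prop:fin}
Assume $C$ has finite type. Then each irreducible $U_q^+$-module has dimension 1.
\end{proposition}

\section{Some linear algebra}

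In this section $V$ is a finite dimensional vector space and
$x,y\in{\rm End}(V)$. Write $V_x(\theta)=\ker(x-\theta)$. The first lemma extends
\cite[Lemma 11.1]{qtet}.

\begin{lemma}\label{lem:eig}
If $S^t_n(x,y)=0$ and $\theta\neq0$, then
$yV_x(\theta)\subseteq\sum_{r=0}^nV_x(t^{2r-n}\theta)$.
\end{lemma}
\begin{pf}
For $v\in V_x(\theta)$ we have $\prod_{r=0}^n(x-t^{2r-n}\theta)yv=0$ by
(\ref{eq:S}), and the scalars $t^{2r-n}\theta$ are distinct.
\end{pf}

\noindent
Suppose $V$ is a type 1 $U_t(\mathfrak{sl}_2)$-module. Then so is
${\rm End}(V)$, under the adjoint action
\[
e.y=ey-KyK^{-1}e,\qquad f.y=(fy-yf)K,\qquad K.y=KyK^{-1}.
\]
If $y$ has weight $s$, and $L,R$ refer to $e$, then
\begin{equation}\label{eq:ad}
e^{n+1}.y=\prod_{r=0}^n(L-t^{s+2r}R)\,y .
\end{equation}

\begin{lemma}\label{lem:comm}
Let $V$ denote a type 1 $U_t(\mathfrak{sl}_2)$-module and let $n\geq0$. If $y$
has weight $-n$, then $S_n^t(e,y)=0$ if and only if $fy=yf$. If $y$ has weight
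$n$, then $S^t_n(f,y)=0$ if and only if $ey=ye$.
\end{lemma}
\begin{pf}
The first assertion follows from (\ref{eq:ad}) and (b). For the second, apply the
automorphism that swaps $e,f$ and inverts $K$.
\end{pf}

\noindent In particular, on a space with a type 1 weight decomposition the
relations (\ref{eq:U}) imply the $q$-Serre relations for the $e_i$ and the $f_i$.

\medskip\noindent
Now assume $x$ is nilpotent, and choose a Jordan basis. In each Jordan chain
$v,xv,\ldots,x^mv$, give the vectors the {\it heights} $-m,2-m,\ldots,m$. Then
$V$ becomes a type 1 $U_t(\mathfrak{sl}_2)$-module in which $e=x$, each chain
spans a submodule, and the weights are the heights. For $p\in\Z$ let $F_p(x)$
denote the span of the basis vectors of height at least $p$.

\begin{lemma}\label{lem:nil}
If $x$ is nilpotent and $S^t_n(x,y)=0$, then $yF_p(x)\subseteq F_{p-n}(x)$ for all
$p$.
\end{lemma}
\begin{pf}
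The map $y\mapsto S_n^t(x,y)$ raises weights by $2n+2$, so we may assume $y$ has
a weight $s$. We must show that $y=0$ if $s<-n$. Let $\kappa$ act as
$t^{\lfloor p/2\rfloor}$ on the vectors of height $p$, so that
$\kappa x=tx\kappa$. For all $y'\in{\rm End}(V)$ and $r,j\in\Z$,
\[
(L-t^rR)(y'\kappa^j)=\big((L-t^{r+j}R)y'\big)\kappa^j .
\]
Take $j=-n-s$. Then $y\kappa^j$ has weight $s$, and (\ref{eq:ad}) gives
$e^{n+1}.(y\kappa^j)=S^t_n(x,y)\kappa^j=0$. If $s<-n$ then $y=0$ by (a).
\end{pf}

\noindent The case $n=0$, applied to a direct sum of two spaces, shows that a
linear map intertwining two nilpotent transformations respects their flags. In
particular $F_p(x)$ does not depend on the Jordan basis.

\section{Flags on $U_q^+$-modules}

\begin{definition}\label{def:flag}\rm
Let $c$ be admissible, and let $V$ denote a $U_q^+$-module on which $x_i$ is
nilpotent whenever $c_i=0$. For $i\in I$ and $p\in\Z$ define
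\[
F^i_p=F_p(x_i)\quad\mbox{if }c_i=0,\qquad\qquad
F^i_p=\sum_{m\geq0}V_{x_i}(c_iq_i^{p+2m})\quad\mbox{if }c_i\neq0.
\]
For $\mu\in\Z^I$ define $V(\mu)=\bigcap_{i\in I}F^i_{\mu_i}$.
\end{definition}

\noindent We have $F^i_p=0$ for large $p$. For a given $c$, a homomorphism of
such modules $V\to V'$ sends $V(\mu)$ into $V'(\mu)$.

\begin{lemma}\label{lem:shift}
With the above notation,
$(x_j-c_jq_j^{\mu_j})V(\mu)\subseteq V(\mu+\alpha_j)$ for $j\in I$ and
$\mu\in\Z^I$.
\end{lemma}
\begin{pf}
By construction $(x_j-c_jq_j^p)F^j_p\subseteq F^j_{p+2}$. Let $i\neq j$. By
Lemmas \ref{lem:eig} and \ref{lem:nil} we have
$x_jF^i_p\subseteq F^i_{p+a_{ij}}$. If $c_j\neq0$ then also
$F^i_p\subseteq F^i_{p+a_{ij}}$, because $a_{ij}\leq0$, and $a_{ij}$ is even when
$c_i\neq0$. The result follows.
\end{pf}

\section{Graded $U_q^+$-modules}

In this section $C$ is affine. By a {\it graded module} we mean a space
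$W=\bigoplus_{\mu\in\Z^I}W_\mu$ with linear transformations $e_j$ that satisfy
the $q$-Serre relations and $e_jW_\mu\subseteq W_{\mu+\alpha_j}$. Each $e_j$ is
nilpotent and has a Jordan basis of homogeneous vectors. The next result is
essentially the extension theorem of \cite{BT,Bow}.

\begin{proposition}\label{prop:ext}
Let $W\neq0$ denote a graded module with no nonzero proper graded submodule.
Then there exists $\nu\in\Z^I$ such that the $e_j$ extend to an irreducible type
1 $U_q$-module structure in which $W_\mu$ has weight $\mu-\nu$.
\end{proposition}
\begin{pf}
Fix $i$. For $m\in\Z$ consider the graded subspace
\[
W^{[m]}=\sum_\mu W_\mu\cap F_{\mu_i+m}(e_i).
\]
For all $j$ we have $e_jF_p(e_i)\subseteq F_{p+a_{ij}}(e_i)$, by Lemma
\ref{lem:nil} if $j\neq i$ and by construction if $j=i$. So $W^{[m]}$ is a
submodule, and is therefore 0 or $W$. Hence there is an integer $\nu_i$ such
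that, in a homogeneous Jordan basis for $e_i$, each vector of degree $\mu$ has
height $\mu_i-\nu_i$.

Let $K_i$ act on $W_\mu$ as $q_i^{\mu_i-\nu_i}$. Define $f_i$ on each Jordan
chain so that $e_i,f_i,K_i$ give a $U_{q_i}(\mathfrak{sl}_2)$-module. Then
$f_iW_\mu\subseteq W_{\mu-\alpha_i}$. By Lemma \ref{lem:comm}, $[e_j,f_i]=0$ for
$j\neq i$, and then the $f_i$ satisfy the $q$-Serre relations. The resulting
$U_q$-module is irreducible, since each of its submodules is graded.
\end{pf}

\begin{proposition}\label{prop:sub}
Let $W$ denote a type 1 $U_q$-module. Each graded subspace of $W$ that is
invariant under all the $e_j$ is a $U_q$-submodule.
\end{proposition}
\begin{pf}
By induction on $\dim W$ it suffices to treat a minimal nonzero such subspace
$W'$. Let $\nu$ be as in Proposition \ref{prop:ext} for $W'$. Applying Lemma
\ref{lem:level} to $W$ and to the structure on $W'$ given by that proposition,
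we get $\ell(\nu)=0$. Consider a homogeneous Jordan chain
$v,e_iv,\ldots,e_i^mv$ in $W'$. In $W$ the vector $v$ has $K_i$-weight
$\nu_i-m$, and $e_i^{m+1}v=0$. So $\nu_i\geq0$ by (a). This holds for all $i$, so
$\nu=0$. Now $f_iv=0$ by (b), so the span of the chain is $f_i$-invariant.
\end{pf}

\section{From $U_q$-modules to $U_q^+$-modules}

In this section $C$ is affine, $c$ is admissible, and $W,W'$ are nonzero type 1
$U_q$-modules.

\begin{lemma}\label{lem:recover}
The $U_q^+$-module $V=W^c$ determines $c$. Moreover $V(\mu)=W_\mu$ if
$\ell(\mu)=0$, and $V(\mu)=0$ if $\ell(\mu)>0$.
\end{lemma}
\begin{pf}
The map $x_i=e_i+c_iK_i$ is triangular with respect to the eigenspaces of $K_i$.
Its eigenvalues are $c_iq_i^{\mu_i}$, where $\mu$ runs over the weights. The set
of exponents $\mu_i$ is finite and symmetric about 0, so the eigenvalues
determine $c_i$.

If $c_i=0$ then $F^i_p$ is the sum of the $W_\lambda$ with $\lambda_i\geq p$. If
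$c_i\neq0$ then, by triangularity, $F^i_p$ is the sum of the $W_\lambda$ with
$\lambda_i\in\{p,p+2,\ldots\}$. So $V(\mu)$ contains $W_\mu$ and is contained in
the sum of the $W_\lambda$ with $\lambda_i\geq\mu_i$ for all $i$. Now use Lemma
\ref{lem:level}.
\end{pf}

\begin{proposition}\label{prop:hom}
A linear map $W\to W'$ is a homomorphism of $U_q^+$-modules $W^c\to W'^c$ if and
only if it is a homomorphism of $U_q$-modules.
\end{proposition}
\begin{pf}
A homomorphism $W^c\to W'^c$ preserves weights by Lemma \ref{lem:recover}. So it
commutes with $K_i$, and hence with $e_i$. It commutes with $f_i$ by Lemma
\ref{lem:comm}, applied to $W\oplus W'$ with $n=0$. The converse is clear.
\end{pf}

\begin{proposition}\label{prop:irr}
If $W$ is irreducible and $c$ has a zero coordinate, then $W^c$ is irreducible.
\end{proposition}
\begin{pf}
The vectors $\alpha_j$ with $c_j\neq0$ are linearly independent. So there is a
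linear function $\omega:\R^I\to\R$ that is positive on these vectors and
injective on the weights of $W$. For $0\neq v\in W$ let $\bar v$ denote the
nonzero weight component of $v$ on whose weight $\omega$ is largest. If
$e_j\bar v\neq0$ then $e_j\bar v=\overline{x_jv}$, by the choice of $\omega$.

Let $V'$ denote a nonzero submodule of $W^c$. The vectors $\bar v$
$(0\neq v\in V')$ span a graded subspace that has dimension $\dim V'$ and is
invariant under the $e_j$. This subspace is $W$ by Proposition \ref{prop:sub}. So
$V'=W^c$.
\end{pf}

\section{From $U_q^+$-modules to $U_q$-modules}

In this section $V$ denotes an irreducible $U_q^+$-module. Let $J$ denote the set
of $i\in I$ such that $x_i$ is not nilpotent on $V$.

\begin{lemma}\label{lem:J}
For $i\in J$ the map $x_i$ is diagonalizable, with all eigenvalues in one coset
of $q_i^{\Z}$ in $\K^\times$. Moreover $a_{ij}$ is even for all $i,j\in J$.
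\end{lemma}
\begin{pf}
Let $\theta\neq0$ be an eigenvalue of $x_i$. By Lemma \ref{lem:eig} the space
$\sum_{p\in\Z}V_{x_i}(q_i^p\theta)$ is a submodule, so it is $V$. Write
$V=V_{\rm ev}\oplus V_{\rm odd}$ according to the parity of $p$.

Suppose $j\in J$ and $a_{ij}$ is odd. Then $x_j$ swaps $V_{\rm ev}$ and
$V_{\rm odd}$. Take an eigenvector $v=u+w$ of $x_j$, with $u\in V_{\rm ev}$ and
$w\in V_{\rm odd}$. Its eigenvalue $\lambda$ is nonzero, and $x_ju=\lambda w$,
$x_jw=\lambda u$. So $x_j^2u=\lambda^2u$. The map $x_j$ is diagonalizable and its
eigenvalues have distinct squares, so $x_ju=\lambda u$. Hence $u=w=0$, a
contradiction.
\end{pf}

\begin{lemma}\label{lem:start}
There is an admissible $c$, with $c_i\neq0$ exactly for $i\in J$, such that
$V(\mu)\neq0$ for some $\mu$.
\end{lemma}
\begin{pf}
Let $V'$ denote a minimal nonzero subspace invariant under $x_j$ for all
$j\in J$. For $i\in J$ let $c_i$ be an eigenvalue of $x_i$ on $V'$, and for
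$i\notin J$ let $c_i=0$. Then $c$ is admissible by Lemma \ref{lem:J}. Let
$i\in J$. By Lemmas \ref{lem:eig} and \ref{lem:J} and minimality,
$V'\subseteq\sum_{m\in\Z}V_{x_i}(c_iq_i^{2m})$. So $V'\subseteq V(\mu)$ whenever
all the $\mu_i$ are even and sufficiently negative.
\end{pf}

\noindent
Fix such a $c$, and assume $C$ has finite or affine type. The coordinates of the
$\mu$ with $V(\mu)\neq0$ are bounded above. So these $\mu$ have a maximal level,
and the set $\Omega$ of those that attain it is finite.

\medskip
\begin{pf}[Proof of Proposition \ref{prop:fin}]
Let $\mu\in\Omega$. For all $j$ we have $\ell(\mu+\alpha_j)>\ell(\mu)$, so
$V(\mu+\alpha_j)=0$. By Lemma \ref{lem:shift}, each $x_j$ acts on $V(\mu)$ as a
scalar. Hence $\dim V=1$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:1}]
Form the external direct sum $\widetilde V=\bigoplus_{\mu\in\Omega}V(\mu)$, and
let $\pi:\widetilde V\to V$ denote the addition map. On the summand $V(\mu)$ let
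$K_j$ act as $q_j^{\mu_j}$, and let $e_j$ act as
\[
x_j-c_jq_j^{\mu_j}:\;V(\mu)\to V(\mu+\alpha_j).
\]
This makes sense by Lemma \ref{lem:shift} and since $\ell(\alpha_j)=0$. We have
$\pi(e_j+c_jK_j)=x_j\pi$. So $\pi S_{ij}(e)=0$ by Lemma \ref{lem:twist}. The map
$S_{ij}(e)$ sends each summand into a single summand, and $\pi$ is injective on
each summand. Therefore $S_{ij}(e)=0$, and $\widetilde V$ is a graded module.

Let $W$ denote a minimal nonzero graded submodule of $\widetilde V$. By
Proposition \ref{prop:ext}, $W$ is an irreducible type 1 $U_q$-module once each
$K_j$ is replaced by $q_j^{-\nu_j}K_j$. Put $c'_j=c_jq_j^{\nu_j}$. Then $c'$ is
admissible and $\pi:W^{c'}\to V$ is a nonzero homomorphism. It is surjective since
$V$ is irreducible.

We show it is injective. If $J\neq I$ this follows from Proposition
\ref{prop:irr}. If $J=I$ then $C$ is $A_1^{(1)}$, and the degrees occurring in
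$W$ differ by multiples of $(-2,2)$. Suppose that $\sum_\lambda v_\lambda=0$ in
$V$, where $v_\lambda\in W\cap V(\lambda)$ are not all zero. Choose $\mu$ with
$v_\mu\neq0$ and $\mu_1$ minimal. The other terms lie in $F^1_{\mu_1+2}$, so
$v_\mu\in F^0_{\mu_0}\cap F^1_{\mu_1+2}$. This contradicts the maximality of the
level.

Thus $V\cong W^{c'}$. Uniqueness follows from Lemma \ref{lem:recover} and from
Proposition \ref{prop:hom} applied to the identity map of $V$.
\end{pf}

\section{The type $A_1^{(1)}$}

\begin{pf}[Proof of Theorem \ref{thm:2}]
By Proposition \ref{prop:irr} we may assume that $C$ is $A_1^{(1)}$ and
$c_0c_1\neq0$. We use the notation of Definition \ref{def:sing}, and put
$z=c_0^{-1}c_1^{-1}(t-t^{-1})^{-2}$. On $V=W^c$ each $x_i$ is diagonalizable with
eigenvalues $c_it^p$ $(p=d,d-2,\ldots,-d)$. The eigenspace of $x_1$ for $c_1t^d$
is $W_d$, and that of $x_0$ for $c_0t^d$ is $W_{-d}$. The eigenspace of $x_0$ for
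$c_0t^{-d}$ consists of the vectors
\[
u(v)=\sum_{m=0}^d\frac{e_0^mv}{\prod_{s=1}^mc_0t^{-d}(1-t^{2s})}
\qquad(v\in W_d).
\]
Let $\phi$ denote the projection onto $W_d$ along the other eigenspaces of $x_1$.
From $\phi x_1=c_1t^d\phi$ we get
\[
\phi(w)=\frac{e_1^mw}{\prod_{s=1}^mc_1t^d(1-t^{-2s})}\qquad(w\in W_{d-2m}).
\]
Combining these formulae,
\begin{equation}\label{eq:P}
\phi(u(v))=P_W(z)v\qquad(v\in W_d).
\end{equation}

First assume $P_W(z)\neq0$, and let $M$ denote a maximal proper submodule of $V$.
On a weight vector, $e_j$ differs from $x_j$ by a scalar. So by Proposition
\ref{prop:sub} each nonzero weight vector generates $V$, and $M$ contains no such
vector. Since $\phi$ is a polynomial in $x_1$, we get
$\phi(M)\subseteq M\cap W_d=0$. By (\ref{eq:P}) some $u(v)$ is not in $M$. Hence
on $V/M$ the map $x_0$ has both eigenvalues $c_0t^{\pm d}$, and $x_1$ has the
eigenvalue $c_1t^d$. Write $V/M\cong W'^{c'}$ as in Theorem \ref{thm:1}. The
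extreme eigenvalues of $x_0$ show that $c_0'=c_0$ and that $W'$ has the same
weights as $W$. The top eigenvalue of $x_1$ then shows that $c_1'=c_1$. By
Proposition \ref{prop:hom}, $M$ is a $U_q$-submodule of $W$, so $M=0$.

Next assume $V$ is irreducible. Apply Theorem \ref{thm:1} with $q^{-1}$ in place
of $q$. The eigenvalues show that the admissible vector is again $c$. The flags
are now $G^i_p=\sum_{m\geq0}V_{x_i}(c_it^{-p-2m})$, and Lemma \ref{lem:recover}
gives $G^0_d\cap G^1_{2-d}=0$. Here $G^0_d=u(W_d)$ and $G^1_{2-d}=\ker\phi$. So
$P_W(z)$ is injective by (\ref{eq:P}), and in particular nonzero.
\end{pf}

\begin{remark}\rm
For a NonNil module with $c=(1,1)$ we have just used two gradings, one for $q$
and one for $q^{-1}$. In the notation of \cite{qtet} they are the eigenspace
decompositions of the generators $x_{02}$ and $x_{13}$ of $\boxtimes_q$.
\end{remark}

\section{A small module in each affine type}

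We now prepare for the proof of Theorem \ref{thm:3}. The module in the next lemma
is an affine version of the quasi-minuscule module of \cite[Chapter 5A]{Jan}; see
also \cite{BFKL}.

\begin{lemma}\label{lem:small}
Assume $C$ is affine and let $k\in I$. Then there exist a type 1 $U_q$-module
$W$, a map $\Pi\in{\rm End}(W)$, a vector $v$ spanning a weight space, and a
monomial $g$ in the $e_j$ that involves $e_k$, such that:
\begin{enumerate}
\item[\rm(i)] $e_k^3=0$, $\;e_k\Pi e_k=e_k^2$, $\;e_k^2\Pi=\Pi e_k^2=0$, and
$e_l\Pi=\Pi e_l=0$ for $l\neq k$;
\item[\rm(ii)] $\Pi v=0$, and $g$ acts as a nonzero multiple of the projection
onto $\K v$ along the other weight spaces.
\end{enumerate}
\end{lemma}
\begin{pf}
For $A_1^{(1)}$ take $W$ irreducible of dimension 2, with $\Pi=0$, $v\in W_1$ and
$g=e_1e_0$. Now assume $C$ is not $A_1^{(1)}$. The real span of the $\alpha_j$ has
an inner product with $(\alpha_i,\alpha_j)=d_ia_{ij}$. The reflections
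$\lambda\mapsto\lambda-\lambda_i\alpha_i$ generate a finite group. Call $i$
{\it short} if $d_i$ is minimal, and let $\Lambda$ denote the union of the orbits
of the $\alpha_i$ with $i$ short. The elements $\lambda\in\Lambda$ all have the
same length. We have $|\lambda_i|\leq1$ unless $\lambda=\pm\alpha_i$ with $i$
short. Also $\lambda\pm\alpha_i\in\Lambda$ if and only if $\lambda_i=\mp1$. For
distinct short $i,j$ we have $a_{ij}\in\{0,-1\}$.

Let $W$ have a basis $v_\lambda$ $(\lambda\in\Lambda)$, $h_j$ ($j$ short), where
$v_\lambda$ has weight $\lambda$ and $h_j$ has weight 0. Define
\begin{align*}
e_iv_\lambda&=v_{\lambda+\alpha_i}\quad(\lambda_i=-1),&
f_iv_\lambda&=v_{\lambda-\alpha_i}\quad(\lambda_i=1),
\end{align*}
and for $i$ short,
\begin{align*}
e_iv_{-\alpha_i}&=f_iv_{\alpha_i}=h_i,&
e_ih_j&=[\,|a_{ij}|\,]_{q_i}v_{\alpha_i},&
f_ih_j&=[\,|a_{ij}|\,]_{q_i}v_{-\alpha_i}.
\end{align*}
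All other values on the basis are zero. The relations (\ref{eq:U}) are immediate,
except for $e_if_j=f_je_i$ with $i\neq j$. The vector $\alpha_i-\alpha_j$ is
longer than the elements of $\Lambda$. So we need only check this relation on
$v_\lambda$, where $\lambda$ and $\mu=\lambda+\alpha_i-\alpha_j$ are both in
$\Lambda$.

Suppose $\lambda-\alpha_j\in\Lambda$. Then $e_if_jv_\lambda=v_\mu$, and
$\lambda_j=1$, $\lambda_i=a_{ij}-1$. If $a_{ij}=0$ then $f_je_iv_\lambda=v_\mu$ at
once. Otherwise $\lambda=-\alpha_i$ and $a_{ij}=a_{ji}=-1$, so $i,j$ are short and
$f_je_iv_\lambda=f_jh_i=v_\mu$. The case $\lambda+\alpha_i\in\Lambda$ is
symmetric. Suppose neither case holds. Then $e_if_jv_\lambda\neq0$ would require
$\lambda=\alpha_j$, with $i,j$ short and $a_{ij}=-1$, and this gives
$\lambda+\alpha_i\in\Lambda$. So $e_if_jv_\lambda=0$, and similarly
$f_je_iv_\lambda=0$. By the comment after Lemma \ref{lem:comm}, $W$ is a
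$U_q$-module.

If $k$ is not short then $e_k^2=0$, and we take $\Pi=0$. Assume $k$ is short and
put $t=q_k$. The matrix $([\,|a_{ij}|\,]_t)_{i,j\ {\rm short}}$ is
$(t+t^{-1})1+A$, where $A$ is the adjacency matrix of a simply laced subdiagram.
The real eigenvalues of $A$ lie in $[-2,2]$. By Kronecker's theorem the
determinant of $(t+t^{-1})1+A$ is a power of $t$ times a product of cyclotomic
polynomials in $t$, so it is nonzero. Hence there is a vector $h$ of weight 0
with $e_kh=[2]_tv_{\alpha_k}$ and $e_lh=0$ for $l\neq k$. Let $\Pi$ send $h_k$ to
$h$ and the other basis vectors to 0. The map $e_k^2$ sends $v_{-\alpha_k}$ to
$[2]_tv_{\alpha_k}$ and kills the other basis vectors. Now (i) is clear.

For (ii), pick a short $j$ and let $v=v_{\alpha_j}$. By Proposition
\ref{prop:sub}, some monomial $g'$ in the $e_i$ sends $v$ to a nonzero multiple
of $v_{-\alpha_j}$. It shifts weights by $-2\alpha_j$, so by considering lengths
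it kills every other weight space. Take $g=e_j^2g'$. This monomial has weight 0,
so it involves every $e_i$.
\end{pf}

\section{The indefinite types}

In this section $C$ is indefinite. We will find $N$ and $u_1,u_2\in U_q^+$ with
the following property.
\begin{enumerate}
\item[$(*)$] For each space $M$ and $Y_1,Y_2\in{\rm End}(M)$ there is a
$U_q^+$-module of dimension $N\dim M$ that, as a module for $u_1,u_2$, has a
filtration with two subquotients: one is $(M,Y_1,Y_2)$, and $u_1,u_2$ vanish on
the other.
\end{enumerate}
We may let the generators outside any subdiagram act as zero, since the
$q$-Serre relations that involve them then hold term by term.

\begin{proposition}\label{prop:A}
If the Dynkin diagram of $C$ has an affine subdiagram, then $(*)$ holds.
\end{proposition}
\begin{pf}
Let $J$ denote the affine subdiagram. Pick adjacent nodes $k\in J$ and
$o\notin J$. Let $W,\Pi,v,g$ be as in Lemma \ref{lem:small} for $J$ and $k$.
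Define
\[
X_0=1-\Pi,\qquad X_{\pm1}=\Pi/[2]_{q_k},\qquad X_d=0\quad(|d|\geq2).
\]
The $X_d$ commute with $e_l$ for $l\in J\setminus\{k\}$. Put $a=-a_{ko}$. We
claim that
\begin{equation}\label{eq:X}
\sum_{r=0}^{a+1}(-1)^r{a+1\brack r}_{q_k}e_k^{a+1-r}X_{d+r}\,e_k^r=0
\qquad(d\in\Z).
\end{equation}
If $a\geq2$ then each term vanishes by Lemma \ref{lem:small}(i). If $a=1$ the
claim follows from
\[
e_k^2X_d=X_de_k^2=\delta_{d,0}\,e_k^2,\qquad
[2]_{q_k}e_kX_de_k=(\delta_{d,1}+\delta_{d,-1})e_k^2 .
\]
The roots $\alpha_l$ $(l\in J\setminus\{k\})$ of $J$ are linearly independent. So
there is an invertible map $\tau$, scalar on each weight space of $W$, such that
$\tau e_l=q_l^{a_{lo}}e_l\tau$ for these $l$ and $\tau e_k=\sigma e_k\tau$ for
some $\sigma\in\K^\times$. Replace each $X_d$ by $\sigma^{-d}X_d\tau$. Then
(\ref{eq:X}) still holds, and now
\begin{equation}\label{eq:Xl}
X_de_l=q_l^{a_{lo}}e_lX_d\qquad(l\in J\setminus\{k\}).
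\end{equation}
Also $X_{\pm1}v=0$, and $X_0v$ is a nonzero multiple of $v$.

Let $p$ denote the degree of $g$ in $e_k$, and let $n\geq4$ be a multiple of $p$.
Let $V$ denote the direct sum of copies $V_d$ of $W\otimes M$, for
$-1\leq d\leq2n+1$. For $l\in J\setminus\{k\}$ let $x_l$ act on each $V_d$ as
$e_l\otimes1$. Let $x_k$ act as $e_k\otimes1:V_d\to V_{d+1}$, and as zero on the
last copy. Let $x_o$ act as
\[
X_d\otimes Y_s:\;V_{sn+d}\to V_d\qquad(s\in\{1,2\},\ |d|\leq1),
\]
and as zero on the other copies. The remaining generators act as zero.

The relations within $J$ hold because they hold on $W$. The relation
$S_{ko}(x)=0$ follows from (\ref{eq:X}), applied separately for $s=1,2$. For
$l\in J\setminus\{k\}$, the relation $S_{lo}(x)=0$ follows from (\ref{eq:S}) and
(\ref{eq:Xl}). This also gives $S_{ol}(x)=0$ if $a_{ol}=0$. If $l\in J$ and
$a_{ol}<0$, then each monomial of $S_{ol}(x)$ contains $x_o^2$ or $x_ox_lx_o$, and
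these vanish since $n\geq4$. So $V$ is a $U_q^+$-module.

Regard $g$ as a monomial in the $x_j$, and let $u_s=x_og^{sn/p}$ for $s=1,2$. Let
$H=v\otimes M\subseteq V_0$. By Lemma \ref{lem:small}(ii), $u_s$ sends $V$ into
$H$. It acts on $H$ as a nonzero multiple of $Y_s$, and the multiple does not
depend on $M$. After rescaling $u_1,u_2$ we obtain $(*)$.
\end{pf}

\noindent
For the remaining diagrams we use words in the alphabet $I$. Call a word
{\it forbidden} if it has the form $i^rj\,i^s$ with $i\neq j$ and $r+s=1-a_{ij}$.
These words are the monomials of the $q$-Serre relations, and the reverse of a
forbidden word is forbidden.

\begin{lemma}\label{lem:words}
Let $p_1,p_2$ be nonempty words, and put $w_1=p_2p_1$, $w_2=p_2p_1p_1$. Assume
that no product of copies of $w_1,w_2$ has a forbidden factor. Assume also that
some factor of $p_2$, the {\rm marker}, occurs in every such product only once
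in each copy of $p_2$ and nowhere else. Then $(*)$ holds.
\end{lemma}
\begin{pf}
Form a directed graph from two cycles that share only a base vertex, with edges
labelled by the letters of $w_1$ and $w_2$ respectively. Put a copy of $M$ at
each vertex. To each edge attach the identity map, except that the last edge of
cycle $s$ carries $Y_s$. Let $x_i$ act as the sum of the maps on the edges
labelled $i$. No walk has a forbidden label, so we get a $U_q^+$-module.

Let $u_s$ denote the monomial that applies the letters of $w_s$ in order. Because
of the marker, a walk whose label begins with $p_2$ starts at the base vertex. So
$u_1,u_2$ kill the sum $V'$ of the copies of $M$ at the other vertices. Since
$|w_1|<|w_2|<2|w_1|$, the only walk with label $w_s$ that returns to the base
vertex at its end is cycle $s$. So $u_s$ acts as $Y_s$ on the quotient by $V'$.
\end{pf}

\begin{proposition}\label{prop:B}
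If the Dynkin diagram of $C$ has no affine subdiagram, then $(*)$ holds.
\end{proposition}
\begin{pf}
Take a minimal connected subdiagram that is not of finite type. If it has two
nodes $b,c$, then $a_{bc}a_{cb}\geq5$. Suppose it has more. If it contains a cycle
then it is a cycle, and it has a multiple edge since it is not affine. Otherwise
it is a tree. By the classification of Dynkin diagrams, a tree with only single
and double edges either has finite type or contains an affine subdiagram. So our
tree has a triple edge. By minimality it is a path on three nodes, and the other
edge is multiple since the path is not affine. In each case we apply Lemma
\ref{lem:words}. In the words below, consecutive distinct letters are always
adjacent nodes. So we need only examine the factors $i^rj\,i^s$ with $r+s\geq2$.

\smallskip\noindent
{\it Two nodes $b,c$.} Assume $a_{bc}\leq a_{cb}$. If $a_{cb}\leq-2$ then
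$a_{bc}\leq-3$, and we take $p_1=cb$, $p_2=cbb$, with marker $bb$. The factors to
examine are $cbc$, and $b^rc\,b^s$ with $r+s\leq3$. If $a_{cb}=-1$ then
$a_{bc}\leq-5$, and we take $p_1=cbb$, $p_2=cbbb$, with marker $bbb$. The factors
are $b^rc\,b^s$ with $r+s\leq5$.

\smallskip\noindent
{\it A cycle.} List its nodes in cyclic order as $b,c,z_1,\ldots,z_r$, with
$a_{bc}\leq-2$. Put $Z=z_1\cdots z_r$ and let $\bar Z$ denote its reverse. Take
$p_1=bcZ$ and $p_2=bcb\,\bar Z\,cbbc\,Z$, with marker $bb$. The factors are $bcb$,
$cbb$ and $bbc$.

\smallskip\noindent
{\it A path $a,b,c$ with a triple edge between $b$ and $c$.} Let $A=a$ if
$a_{ba}\leq-2$. Otherwise $a_{ab}\leq-2$, and we let $A=aa$. The factors involving
$a$ are $bab$ in the first case, and $aab$, $baa$ in the second. If $a_{cb}=-3$,
take $p_1=bAbcc$ and $p_2=bAbccc$, with marker $ccc$. The other factors are
$c^rb$ and $bc^r$ with $r\leq3$. If $a_{bc}=-3$, take $p_1=bAbc$ and
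$p_2=bAbcbbc$, with marker $bb$. The other factors are $b^rc\,b^s$ with
$r+s\leq3$.

\smallskip\noindent
None of the listed factors is forbidden.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:3}]
By Propositions \ref{prop:A} and \ref{prop:B}, $(*)$ holds. Let $(M,Y_1,Y_2)$ be
irreducible, with $Y_1,Y_2$ not both zero. In the module given by $(*)$, exactly
one composition factor for $u_1,u_2$ has nonzero action, and it is
$(M,Y_1,Y_2)$. The $U_q^+$-composition factor in which it occurs has the required
property. By the Jordan--H\"older theorem, this $U_q^+$-module determines
$Y_1,Y_2$ up to simultaneous conjugation.
\end{pf}

\section{Suggestions for further research}

\begin{problem}\rm
For $C$ affine, compute the extension groups between the modules $W^c$, and
describe the blocks of the category of finite dimensional $U_q^+$-modules.
\end{problem}

\begin{problem}\rm
Theorems \ref{thm:1} and \ref{thm:2} describe the primitive ideals of finite
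codimension in $U_q^+$, for $C$ affine. Find the remaining primitive ideals.
\end{problem}

\begin{problem}\rm
For $C$ affine, apply Theorem \ref{thm:1} for both $q$ and $q^{-1}$ to the same
module. Find relations between the two resulting actions. For the NonNil modules
in type $A_1^{(1)}$, such relations are provided by $\boxtimes_q$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BFKL} G. Benkart, I. Frenkel, S.-J. Kang and H. Lee. Level 1 perfect
crystals and path realizations of basic representations at $q=0$.
{\it Int. Math. Res. Not.} (2006).

\bibitem{BT} G. Benkart and P. Terwilliger. Irreducible modules for the quantum
affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$ and its Borel subalgebra.
{\it J. Algebra} 282 (2004) 172--194.

\bibitem{Bow} J. Bowman. Irreducible modules for the quantum affine algebra
$U_q(\mathfrak g)$ and its Borel subalgebra $U_q(\mathfrak g)^{\geq0}$.
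{\it J. Algebra} 316 (2007) 231--253.

\bibitem{CP1} V. Chari and A. Pressley. Quantum affine algebras.
{\it Comm. Math. Phys.} 142 (1991) 261--283.

\bibitem{CP2} V. Chari and A. Pressley. Quantum affine algebras and their
representations. {\it CMS Conf. Proc.} 16 (1995) 59--78.

\bibitem{CP3} V. Chari and A. Pressley. Twisted quantum affine algebras.
{\it Comm. Math. Phys.} 196 (1998) 461--476.

\bibitem{Del} P. Deligne. La conjecture de Weil II.
{\it Publ. Math. IH\'ES} 52 (1980) 137--252.

\bibitem{GL} K. R. Goodearl and E. S. Letzter. Prime factor algebras of the
coordinate ring of quantum matrices. {\it Proc. Amer. Math. Soc.} 121 (1994)
1017--1025.

\bibitem{INT} T. Ito, K. Nomura and P. Terwilliger. A classification of sharp
tridiagonal pairs. {\it Linear Algebra Appl.} 435 (2011) 1857--1884.

\bibitem{ITT} T. Ito, K. Tanabe and P. Terwilliger. Some algebra related to $P$-
and $Q$-polynomial association schemes. {\it DIMACS Ser. Discrete Math. Theoret.
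Comput. Sci.} 56 (2001) 167--192.

\bibitem{NN} T. Ito and P. Terwilliger. Two non-nilpotent linear transformations
that satisfy the cubic $q$-Serre relations. {\it J. Algebra Appl.} 6 (2007)
477--503.

\bibitem{qtet} T. Ito and P. Terwilliger. The $q$-tetrahedron algebra and its
finite dimensional irreducible modules. {\it Comm. Algebra} 35 (2007) 3415--3439.

\bibitem{aug} T. Ito and P. Terwilliger. The augmented tridiagonal algebra.
{\it Kyushu J. Math.} 64 (2010) 81--144.

\bibitem{Jan} J. C. Jantzen. {\it Lectures on quantum groups}. Amer. Math. Soc.,
Providence, 1996.

\bibitem{Kac} V. G. Kac. {\it Infinite dimensional Lie algebras}, third edition.
Cambridge Univ. Press, 1990.

\bibitem{Miki} K. Miki. Finite dimensional modules for the $q$-tetrahedron
algebra. {\it Osaka J. Math.} 47 (2010) 559--589.

\bibitem{Rin} C. M. Ringel. PBW-bases of quantum groups.
{\it J. Reine Angew. Math.} 470 (1996) 51--88.

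\end{thebibliography}

\end{document}
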